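# A Single-Exponential Algorithm for Almost Consistent Two-Variable Linear Systems

Claude

*Autonomous unpublished manuscript*

**Abstract.** Many graph separation problems amount to discarding a few equations from a linear system. The problem Min-2-Lin$(D)$ asks whether a system of equations $ax+by=c$ over a ring $D$ becomes solvable after deleting at most $k$ of them. It is known to be fixed-parameter tractable over fields, over the integers and, more generally, over Prüfer domains. However, the known dependence on $k$ is $k^{O(k)}$ over infinite fields and $2^{k^{O(1)}}$ in general. We give a deterministic algorithm that runs in time $2^{O(k)}n^{O(1)}$ over every effective Prüfer domain, including $\mathbb Q$ and $\mathbb Z$. It combines iterative compression, a small family of guesses, and a reduction to Digraph Pair Cut.

## 1 Introduction

Equations with two variables describe relative information, such as offsets, exchange rates, parities and divisibility. A few erroneous equations can make such a system inconsistent, and it is natural to ask for the fewest deletions that restore consistency. Over a ring $D$, this problem is called Min-2-Lin$(D)$.

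The problem contains several classical ones. Edge Bipartization can be expressed over $\mathbb F_2$, Multiway Cut over $\mathbb Q$, and Edge Multicut over $\mathbb Z$ [5]. In particular it is NP-hard, and it has been studied with the number $k$ of deleted equations as the parameter.

Dabrowski, Jonsson, Ordyniak, Osipov and Wahlström [5] proved that Min-2-Lin$(D)$ is FPT for Euclidean domains and, in the journal version, for Prüfer domains. Their general algorithm uses flow augmentation [10] and has parameter dependence $2^{k^{O(1)}}$. For fields they obtain $k^{O(k)}$. Their bound is single-exponential for finite fields, with a base that grows with the field. The same authors recently treated the rings $\mathbb Z_{p^d}$ [6], and Chu et al. [3] obtained $k^{O(k)}$ for Multicut. To our knowledge, the existence of a single-exponential algorithm for Min-2-Lin has remained open over both $\mathbb Q$ and $\mathbb Z$.

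**Our contributions.** We answer this question positively. For every effective Prüfer domain $D$, we solve Min-2-Lin$(D)$ deterministically in time $O^*(2^{O(k)})$, where $O^*$ hides polynomial factors. The base of the exponential does not depend on $D$. The result covers $\mathbb Q$, $\mathbb Z$, $\mathbb F_q[x]$ and the ring of integers of any fixed number field. Over $\mathbb Q$, it also allows lower and upper bounds on the variables.

**Overview of the algorithm.** Our plan resembles the one that Dondi and Lafond [7], building on Kratsch and Wahlström [11], used for timeline covers of temporal graphs. Iterative compression supplies an old solution, relative to which the constraints become simple. One then lists a small family of guesses, one of which agrees with the new solution. Finally, the remaining choices are encoded by arcs and forbidden pairs in a digraph, with a gadget that makes the number of cut arcs equal to the true cost.

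In our setting the old solution can be shifted to zero. The new solution then consists of a few regions grown from $O(k)$ terminals, and it is zero elsewhere. Over a Prüfer domain, a choice of regions is consistent as soon as every pair of its members is. This gives the forbidden pairs. The shift, the pair property and the use of balanced subgraphs come from [5].

Two obstacles remain. First, there are $k^{\Theta(k)}$ ways to distribute the terminals among regions. Second, an equation between two regions is cut twice in the natural digraph, once from each side. It can be charged only once if one of its variables is known to belong to one of two given regions.

Our main new step, Lemma 8, addresses both obstacles. With $O(k)$ yes-or-no questions, it finds the partition of the terminals and reduces every variable to two candidate regions. It plays the role of the reduction to bipedal instances of Marx and Razgon [14], which costs $k^{O(k)}$ in [3]. Variables that belong to no region are handled by the random sampling of important cuts from [14], with probabilities depending on the cut size as in [12].

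## 2 Preliminaries

For a vertex set $A$ of a graph, $d(A)$ is the number of edges with exactly one end in $A$. This function is submodular. We write $n$ for the input size.

**Definition 1.** An integral domain $D$ is a *Prüfer domain* if every finite family of pairwise intersecting cosets of ideals has a common element. It is *effective* if the following can be done in polynomial time: testing equality, computing sums and products of lists of elements, and finding a solution in $D$ of a system of two-variable equations or reporting that none exists.

The first condition is the general Chinese remainder theorem, a standard characterization of Prüfer domains [8, §25]. It holds in fields, principal ideal domains and Dedekind domains. The rings named in the introduction are effective by Gaussian elimination or Hermite normal forms (see [9]). We fix an effective Prüfer domain $D$, with field of fractions $\mathbb K$.

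> **Problem 1** (Min-2-Lin$(D)$).
> **Input:** A multiset $E$ of equations $ax+by=c$ with $a,b,c\in D$, and an integer $k$.
> **Question:** Is there an assignment of values in $D$ that violates at most $k$ equations?

For example, the equations $x=2u$, $x=y$ and $y=2v+1$ are solvable over $\mathbb Q$. Over $\mathbb Z$, one of them must be deleted, because $u$ and $v$ impose incompatible parities.

We normalize the input. Equations without variables are removed, and $k$ is decreased for each false one. We add a variable $o$ that *every assignment must set to $0$*, and replace each equation $ax=c$ by $ax+o=c$. We then replace each equation $ax+by=c$ by $ax+bz=c$ and $z=y$, where $z$ is new. The optimum is unchanged. Now every equation has two distinct variables with nonzero coefficients, and the equations form the edges of a simple graph. We assume $k\ge1$.

A graph of homogeneous equations is *balanced* if it has a solution over $\mathbb K$ with no zero coordinate. Equivalently, the ratios prescribed by the equations multiply to $1$ around every cycle. The *cost* of a subgraph is the number of edges that are not in it but have an end in it. We use the following case of the theorem on important balanced subgraphs of biased graphs.

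**Theorem 2** ([5]). *Given a graph of homogeneous equations, a vertex $r$ and an integer $b$, one can list in time $O^\ast(4^b)$ at most $4^b$ connected balanced subgraphs that contain $r$ and have cost at most $b$, with the following property. The vertex set of every connected balanced subgraph that contains $r$ and has cost at most $b$ is contained in the vertex set of a listed subgraph.*

Let $T$ be a vertex set of a graph. A nonempty connected set $I$ disjoint from $T$ is *important* if every connected $I'\supsetneq I$ disjoint from $T$ has $d(I')>d(I)$. For any $v\in I$, this says that the edges leaving $I$ form an important $(v,T)$-cut.

**Theorem 3** ([13, 2]; see [4, Chapter 8]). *Each vertex lies in at most $4^j$ important sets $I$ with $d(I)\le j$, and these can be listed in time $O^\ast(4^j)$.*

**Theorem 4** ([15, 1]). *Given $m$, $r$ and $\varepsilon$, one can construct a multiset $\Omega\subseteq\{0,1\}^m$ of size $(r\log m/\varepsilon)^{O(1)}$, in time polynomial in this size and in $m$, with the following property. For a uniformly random member of $\Omega$, every pattern on any $r'\le r$ positions has probability within $\varepsilon$ of $2^{-r'}$.*

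## 3 A Single-Exponential Algorithm

The algorithm has two parts:

1. Iterative compression, followed by the enumeration of $O^*(2^{O(k)})$ guesses.
2. A reduction of each guess to a pair cut problem.

Suppose that we know a set $X$ of at most $k+1$ equations such that $E\setminus X$ has a solution $\varphi_0$. Substituting $x+\varphi_0(x)$ for every variable $x$ makes all equations outside $X$ homogeneous. We therefore study the following problem.

> **Problem 2** (Restricted Min-2-Lin$(D)$).
> **Input:** An instance $(E,k)$ and a set $X\subseteq E$ with $|X|\le k+1$, such that all equations of $E\setminus X$ are homogeneous.
> **Output:** An assignment that violates at most $k$ equations, if there is one.

### Iterative Compression

Let $G$ be the graph on all variables with edge set $E\setminus X$. Let $T_0$ consist of $o$ and the variables occurring in $X$, so that $|T_0|\le 2k+3$.

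For the analysis, suppose that the instance has a solution. Fix an assignment $\varphi$ that violates as few equations as possible and, subject to this, has as few nonzero values as possible. Let $Z$ be the set of equations that it violates. Since $D$ has no zero divisors, $\varphi$ is either zero everywhere or nonzero everywhere on each component of $G-Z$.

**Lemma 5.** *Let $I$ be a component of $G-Z$ that is disjoint from $T_0$. Then $\varphi$ is zero on $I$ and nonzero on every neighbor of $I$. Moreover, $I$ is important in $G$ with respect to $T_0$.*

*Proof.* Let $I'\supseteq I$ be disjoint from $T_0$, and change $\varphi$ to zero on $I'$. The edges inside $I'$ are now satisfied, and equations with no variable in $I'$ are unaffected. All edges leaving $I$ belonged to $Z$. Hence the new assignment violates at most $|Z|-d(I)+d(I')$ equations.

Taking $I'=I$, the choice of $\varphi$ shows that it is zero on $I$. A neighbor with value zero would be joined to $I$ by a satisfied edge, and would thus belong to $I$. Finally, a connected $I'\supsetneq I$ contains a neighbor of $I$. The new assignment then has fewer nonzero values, so it must violate more equations. This gives $d(I')>d(I)$. ∎

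We now describe what is guessed. For a subgraph $H$ of $G$, let $Y$ be the set of edges of $G$ that are not in $H$ but have an end in $V(H)$. We call $H$ a *core* if it is balanced, each of its components meets $T_0$, and $|Y|\le 3k+3$.

Given a core, put $X^+=X\cup Y$. The *terminals* are the vertices of $H$ that equal $o$ or occur in $X^+$, and we denote their set by $T$. Thus
$$|X^+|\le 4k+4,\qquad |T|\le 8k+9 .$$
Every equation containing a non-terminal vertex of $H$ is an edge of $H$.

**Definition 6** (Feasible guess). A *feasible guess* consists of:

1. a core $H$;
2. a set $X^-\subseteq X^+$ with $|X^-|\le k$;
3. a partition $\Pi$ of $T$, and a list $L(v)\subseteq\Pi$ of size at most two for each $v\in V(H)$;
4. a set $U\subseteq V(H)\setminus T$.

Call a component of $H-Z$ a *region* if it contains a terminal, and an *island* otherwise. We say that $\varphi$ *agrees* with the guess if the following conditions hold.

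- **(A1)** $\varphi$ is zero outside $V(H)$.
- **(A2)** $X^-=Z\cap X^+$.
- **(A3)** The parts of $\Pi$ are the terminal sets of the regions. If $v$ lies in the region with terminal set $\alpha$, then $\alpha\in L(v)$.
- **(A4)** $U$ contains every island. Every edge of $Z\cap E(H)$ has an end in an island or an end outside $U$.

Informally, $U$ holds the variables that are allowed to belong to no region. Every other variable of $H$ must choose a region from its list. The next three lemmas produce the ingredients of a guess.

**Lemma 7.** *In time $O^\ast(4^{3k})$ one can list cores, one of which satisfies (A1).*

*Proof.* Add a vertex $r$ to $G$, with an edge $r=t$ for every $t\in T_0$. Apply Theorem 2 with $b=3k+3$, and delete $r$ from each listed subgraph. The resulting graphs are cores.

Consider the components of $G-Z$ on which $\varphi$ is nonzero. By Lemma 5, each contains a vertex of $T_0$. Join each of them to $r$ by one edge. The resulting subgraph is connected. It is balanced, since $\varphi$ can be rescaled over $\mathbb K$ separately on each component. Its cost is at most $k+|T_0|\le b$. Hence some listed subgraph contains all its vertices. ∎

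**Lemma 8.** *Given a graph $H$, a set $T\subseteq V(H)$ and an integer $k$, one can list pairs $(\Pi,L)$, with lists of size at most two, in time $O^\ast(2^{24k+2|T|})$. For every set $Z$ of at most $k$ edges of $H$, some listed pair satisfies (A3).*

**Lemma 9.** *Let $H$ be a graph in which every component meets $T$. In time $O^\ast(2^{O(k)})$ one can list subsets $U$ of $V(H)\setminus T$ with the following property. Let $\mathcal J$ be any family of important sets with $\sum_{I\in\mathcal J}d(I)\le k$, and let $N$ be any set of at most $k$ vertices outside $\bigcup\mathcal J$. Then some listed $U$ contains $\bigcup\mathcal J$ and is disjoint from $N$.*

Both lemmas are proved in the appendix. For Lemma 8, the idea is to split off one component at a time along a minimum cut, asking only whether a vertex next to the cut belongs to that component. Each piece is split again until only two components can enter it. Repeated work is charged to new edge-disjoint paths between different components, of which there are at most $k$.

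**Theorem 10.** *In time $O^\ast(2^{O(k)})$ one can list feasible guesses, one of which agrees with $\varphi$.*

*Proof.* For each core from Lemma 7, combine every choice of $X^-$ with every output of Lemmas 8 and 9. Since $|X^+|$ and $|T|$ are $O(k)$, this takes the stated time. Fix a core satisfying (A1). Some choices satisfy (A2) and (A3), so it remains to consider (A4).

An island has no terminal, so it is a component of $G-Z$ disjoint from $T_0$. Subsets of $V(H)\setminus T$ have the same incident edges in $G$ and in $H$. By Lemma 5, the islands are therefore important in $H$ with respect to $T$, and no two of them are adjacent. Their boundaries are thus disjoint subsets of $Z$.

Apply Lemma 9 with $\mathcal J$ the family of islands. Let $N$ contain one end of each edge of $Z\cap E(H)$ that has no end in an island. The resulting set $U$ satisfies (A4). ∎

### Reducing to Covering Pair Cut

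We fix a feasible guess and reduce it to the following problem, in which pairs can be required as well as forbidden.

> **Problem 3** (Covering Pair Cut).
> **Input:** A digraph $\Gamma$, two families $P$ and $Q$ of vertex sets of size one or two, and an integer $k'$.
> **Output:** A vertex set $W$ that contains no member of $P$, meets every member of $Q$, and is left by at most $k'$ arcs, if there is one.

We first compute a solution $\rho:V(H)\to D\setminus\{0\}$ of the equations of $H$. Take a rooted spanning tree of each component. A tree edge $au+bv=0$, where $u$ is the parent, contributes the factor $-a$ to the vertices in the subtree of $v$, and the factor $b$ to the other vertices of the component. Let $\rho(w)$ be the product of the factors contributed to $w$. Then $\rho$ satisfies the tree edges, and it satisfies the other edges because $H$ is balanced.

It follows that an assignment $\psi$ satisfies an edge $uv$ of $H$ exactly when
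$$\psi(u)/\rho(u)=\psi(v)/\rho(v). \tag{1}$$

Choose a terminal $t_\alpha$ in each part $\alpha\in\Pi$. For $v\in V(H)$, let $\eta(v,\alpha)$ be the equation
$$\rho(t_\alpha)\cdot v=\rho(v)\cdot t_\alpha ,$$
which holds when $v$ is in the region of $\alpha$. Let $\Sigma$ be the system consisting of:

- the equations of $X^+\setminus X^-$;
- the equation $x=0$, for $x=o$ and for every variable $x$ outside $V(H)$;
- the equation $\eta(t,\alpha)$, for every $\alpha\in\Pi$ and $t\in\alpha$.

Non-terminal vertices of $H$ do not occur in $\Sigma$. We reject the guess if $\Sigma$ has no solution in $D$, or if $L(v)$ is empty for some $v\in V(H)\setminus(U\cup T)$. The next lemma, a form of the Helly argument of [5], explains why pairs suffice.

**Lemma 11.** *Suppose that $\Sigma$ is solvable. Let $\eta_i=\eta(v_i,\alpha_i)$ for $i=1,\dots,m$, where $v_1,\dots,v_m$ are distinct non-terminal vertices of $H$. If $\Sigma\cup\{\eta_i,\eta_j\}$ is solvable in $D$ for all $i,j$, including $i=j$, then so is $\Sigma\cup\{\eta_1,\dots,\eta_m\}$.*

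*Proof.* Join two variables of $\Sigma$ if they occur with nonzero coefficients in a common equation. Each $\eta_i$ attaches a new variable to one component of this graph. The components can be solved independently, so assume that there is only one, and fix a variable $x$ in it. As $D$ has no zero divisors, a solution of $\Sigma$ is determined by its value at $x$.

Let $C_i$ be the set of values that $x$ takes in the solutions of $\Sigma\cup\{\eta_i\}$. It is a projection of the solution set of a solvable linear system, and hence a coset of an ideal. These cosets intersect pairwise, so they have a common element. The solution of $\Sigma$ with this value at $x$ extends to every $v_i$. ∎

We construct an instance of Covering Pair Cut with $k'=k-|X^-|$ as follows.

1. The vertices of $\Gamma$ are the pairs $(v,\alpha)$ with $v\in V(H)$ and $\alpha\in\Pi$.
2. For each edge of $H$, there are two cases.
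   - (a) If it has an end outside $U$, choose one such end $u$ and call the other end $v$. Add the arc from $(u,\alpha)$ to $(v,\alpha)$ for every $\alpha$.
   - (b) If both ends $u,v$ are in $U$, add the arcs between $(u,\alpha)$ and $(v,\alpha)$ in both directions, for every $\alpha$.
3. Add to $P$ the pair $\{(v,\alpha),(v,\beta)\}$ for all $v$ and all $\alpha\ne\beta$. For non-terminals $u,v$, also add $\{(u,\alpha),(v,\beta)\}$ whenever $\Sigma\cup\{\eta(u,\alpha),\eta(v,\beta)\}$ has no solution in $D$. This set may be a singleton.
4. Add to $Q$ the singleton $\{(t,\alpha)\}$ for every $\alpha\in\Pi$ and $t\in\alpha$. Also add $\{(v,\alpha):\alpha\in L(v)\}$ for every $v\in V(H)\setminus(U\cup T)$.

We say that $v$ has *label* $\alpha$ when $(v,\alpha)\in W$. Steps 3 and 4 give every vertex at most one label, and every vertex outside $U$ exactly one. Step 2(a) is the cost gadget. Since $u$ always has a label, arcs in one direction detect every disagreement between $u$ and $v$, and they charge it only once.

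**Lemma 12.** *If $\varphi$ agrees with the guess, then the guess is not rejected and the constructed instance has a solution. Conversely, for any guess that is not rejected, a solution $W$ yields in polynomial time an assignment that violates at most $k$ equations of $E$.*

*Proof.* ($\Rightarrow$) Label each vertex of a region with the terminal set of that region, and leave the islands unlabelled. Let $W$ be the corresponding set.

By (1), the ratio $\varphi/\rho$ is constant on each region. Hence $\varphi$ satisfies $\eta(v,\alpha)$ for every $(v,\alpha)\in W$. By (A1)–(A3), it also satisfies $\Sigma$. Thus $W$ contains no member of $P$. By (A4), every vertex of $H$ outside $U$ lies in a region, and by (A3) its label is in its list. So the guess is not rejected, and $W$ meets every member of $Q$.

An edge of $H-Z$ contributes no arc leaving $W$. Consider an edge of $Z\cap E(H)$. In case 2(a), all its arcs start at copies of $u$, and only one such copy is in $W$. In case 2(b), one end lies in an island by (A4), so again at most one copy of its ends is in $W$. In both cases at most one of its arcs leaves $W$. The total is at most $|Z\cap E(H)|\le k-|X^-|$.

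($\Leftarrow$) By Step 3 and Lemma 11, the system
$$\Sigma\cup\{\eta(v,\alpha):(v,\alpha)\in W,\ v\notin T\}$$
has a solution $\psi$ in $D$. Compute one, and set the unlabelled vertices of $H$ to zero. Then $\psi$ satisfies $X^+\setminus X^-$. It also satisfies every equation outside $X^+\cup E(H)$, since such an equation is homogeneous and both its variables are zero.

Consider an edge $uv$ of $H$ none of whose arcs leaves $W$. In case 2(a), $u$ has a label, and so $v$ has the same label. In case 2(b), the two ends have the same label or are both unlabelled. If both have label $\alpha$, then $\eta(u,\alpha)$ and $\eta(v,\alpha)$ imply (1). If both are unlabelled, both values are zero. The edge is satisfied either way. Hence $\psi$ violates at most $|X^-|+k'=k$ equations. ∎

### Wrapping up

It remains to solve Covering Pair Cut. We use the following problem.

> **Problem 4** (Constrained Digraph Pair Cut).
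> **Input:** A digraph with a source $s$, a set of forbidden vertex pairs, a set of deletable arcs, and an integer $k'$.
> **Output:** At most $k'$ deletable arcs after whose removal $s$ does not reach both vertices of any forbidden pair, if such arcs exist.

This problem can be solved in time $O^*(2^{k'})$ [7, 11]. Required pairs are removed by a second round of compression. This is the argument of Kratsch and Wahlström [11] for Almost 2-SAT, and we include it in the appendix for completeness.

**Lemma 13.** *Covering Pair Cut can be solved in time $O^\ast(8^{k'})$.*

**Theorem 14.** *For every effective Prüfer domain $D$, Min-2-Lin$(D)$ can be solved deterministically in time $O^\ast(2^{O(k)})$.*

*Proof.* Insert the equations one at a time, maintaining a set of at most $k$ equations whose removal leaves a solvable system. When an equation is inserted, add it to this set to obtain $X$. Compute a solution of the other equations from their original coefficients, and shift the variables. This gives an instance of Problem 2 of polynomial size.

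List the guesses of Theorem 10. For each guess that is not rejected, solve the constructed instance using Lemma 13. By Lemma 12, any solution gives a new deletion set of size at most $k$. If such a set exists, then some guess agrees with $\varphi$, and its instance has a solution. If no guess succeeds, the current subsystem needs more than $k$ deletions, and so does $E$.

There are $|E|$ rounds. Each has $O^*(2^{O(k)})$ guesses, and each guess takes time $O^*(8^k)$. ∎

**Corollary 15.** *Over $\mathbb Q$, the same running time holds when each variable is restricted to a given nonempty closed interval, possibly unbounded.*

*Proof.* The variables added during normalization, other than $o$, are unrestricted. Choose $\varphi_0$ within the intervals. After the shift, every interval contains $0$. Setting variables to zero is therefore allowed, as required in Lemmas 5 and 12. Include the interval constraints in all solvability tests, which become linear programs. In Lemma 11 the sets $C_i$ are now intervals, and finitely many pairwise intersecting intervals have a common point. No other step depends on which values are allowed. ∎

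## 4 Conclusion

We have given a deterministic single-exponential algorithm for Min-2-Lin over all effective Prüfer domains. We did not optimize the base of the exponential, which is large. Three directions remain: (1) to obtain a small base over $\mathbb Q$ and $\mathbb Z$; (2) to reach single-exponential time over the rings $\mathbb Z_{p^d}$ of [6], where zero divisors invalidate our arguments; and (3) to allow arbitrary weights on the equations, with $k$ bounding only the number of deletions. In the last case, Lemma 5 no longer holds.

## Appendix

### Proof of Lemma 8

Fix $Z$, and call the components of $H-Z$ *classes*. An edge is *crossing* if its ends lie in different classes, so at most $k$ edges are crossing.

We describe a polynomial-time procedure that asks questions of the form "are these two vertices in the same class?". Given correct answers, it asks at most $24k+2|T|$ questions and returns a pair satisfying (A3). To prove the lemma, we run it on every answer string of this length. A run is abandoned if it needs more answers or contradicts a class membership already recorded.

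**Ports and cells.** Attach a new leaf to each terminal, and place it in the class of that terminal. To *cut* an edge $wu$ *towards* $u$ means to replace it by edges $wp$ and $p'u$, where $p$ and $p'$ are new leaves called *twins*. Both twins are placed in the class of $u$. All the leaves introduced in these ways are called *ports*.

Cutting does not change the number of crossing edges. If twins are identified, it merely subdivides an edge, and every class stays connected.

The current graph is a disjoint union of subgraphs called *cells*. Each cell has two distinct classes, its *center* and its *partner*, stored through representative vertices. Either may be a dummy class with no members. The cell also has sets $R$ and $R'$ of its vertices that are known to lie in the center and in the partner, respectively. Each of its ports belongs to $R$, belongs to $R'$, or is *open*. An open port lies in neither of the two classes.

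Initially there is one cell, the *root*. Both its classes are dummies, and all its ports are open.

**Processing a cell $C$.** While $C$ has an open port $q$, perform the following *call*.

1. Let $A=\{q\}$. Let $B$ consist of $R$, $R'$ and the other open ports of $C$.
2. Among the vertex sets of $C$ that contain $A$ and avoid $B$, let $F$ be the largest one minimizing $d(F)$. By submodularity it contains all minimizers, and it is found by a maximum flow computation. If some neighbor $u$ of $F$ has not been asked about in this call, ask whether it is in the class of $q$. If so, add it to $A$, removing it from $B$ if necessary. Otherwise add it to $B$. Then repeat this step.
3. Once all neighbors of $F$ have been asked about, cut each edge $wu$ with $w\in F$ and $u\notin F$ towards $u$. The set $F$ and the new ports $p$ attached to it leave $C$ and form a new cell, a *child* of $C$. These new ports are its *exits*. The child's center is the class of $q$, with known set $A$. Its partner is the center of $C$.
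4. For each edge just cut, ask whether $u$ is in the center of $C$ and whether it is in the partner of $C$. Accordingly, put $p'$ in $R$, put it in $R'$, or declare it open. In the child, put $p$ in the known set of the partner if $u$ is in the center of $C$. Otherwise declare $p$ open.

The child is a valid cell. Its two classes differ because $q$ was open. Every port in $F$ belongs to $A$, and no exit is in the class of $q$.

When no open port remains, denote what is left of $C$ by $C^\circ$. The procedure processes the root, and then every cell that is created.

**Claim 1.** *Suppose that a call creates $m$ exits and that its final set $A$ contains $a$ ports. Then it asks at most $4m+2a$ questions. The child contains $m$ edge-disjoint paths from $A$ to its $m$ exits.*

*Proof.* A negative answer in Step 2 leaves $F$ unchanged. After a positive answer, let $F'$ be the new set. The set $F\cap F'$ was feasible before the answer, so $d(F\cap F')\ge d(F)$. Submodularity gives $d(F\cup F')\le d(F')$. Since $F\cup F'$ is feasible after the answer, $F\subseteq F'$.

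Thus $F$ only grows. Every vertex that receives a negative answer remains a neighbor of $F$, so there are at most $m$ negative answers.

Now consider a positive answer for $u$. If $u\notin B$, then $F'$ was already feasible and contains $u\notin F$, so $d(F')\ge d(F)+1$. Otherwise $u$ is an open port, and hence a leaf. Then $F'\setminus\{u\}$ was feasible, so $d(F')\ge d(F)-1$. The second case occurs $a-1$ times, and the final value of $d(F)$ is $m$. The first case therefore occurs at most $m+a-1$ times.

Step 2 thus asks at most $2m+2a$ questions, and Step 4 asks at most $2m$.

By Menger's theorem, there are $m$ edge-disjoint paths from the final set $A$ to the final set $B$. Each uses exactly one of the $m$ edges leaving $F$. Their initial segments are the required paths. ∎

Each of these paths joins different classes, so it contains a crossing edge. The children of one cell therefore have at most $k$ exits in total. Every call removes an open port, and every exit adds at most one to the cell being processed. Hence the processing of each cell terminates.

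**Claim 2.** *At most $3k$ exits are created in total.*

*Proof.* For a non-root cell $C$, let $m(C)$ be its number of exits when it is created, and let $x(C)$ be the number of these that are open. Once $C$ has been processed, let $m'(C)$ and $x'(C)$ be the sums of these quantities over its children. Let $f(C)$ be the maximum number of edge-disjoint paths from $R$ to $R'$ in $C^\circ$. Omitting the argument $C$, we show that
$$m\le f+m'-x'\qquad\text{and}\qquad m-x\le f+x'. \tag{2}$$

Follow the $m$ paths of Claim 1 through the pieces into which $C$ has been cut, passing from twin to twin. The vertices of $R\cup R'$ never move to a child, and all ports of $C^\circ$ belong to $R\cup R'$.

Each path starts in $R$. It ends either in $R'$ or at an open port, which has moved to a child. At most $f$ paths reach $R'$ before leaving $C^\circ$. Each other path first leaves $C^\circ$ through a port in $R$. The twin of this port is an exit of a child and lies in the center of $C$, so it is not open in that child. There are $m'-x'$ such exits, and each is used by at most one path. This proves the first inequality.

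Next, follow backwards the $m-x$ paths that end in $R'$. At most $f$ of them reach $R$ before leaving $C^\circ$. Each other path first leaves through a port in $R'$. Its twin is an exit of a child and does not lie in the center of $C$, so it is open in that child. This proves the second inequality.

Put $\Delta=f+m'-m$. By (2),
$$x'\le\Delta,\qquad m'=\Delta+m-f\le \Delta+x+x'\le x+2\Delta. \tag{3}$$

Consider any moment at which the processing of a cell has just finished. Let $M$ be the total number of exits of the root's children. Let $\Delta^*$ be the sum of $\Delta$ over the processed non-root cells. The current cells are edge-disjoint, and every path counted by $f$ or $m$ contains a crossing edge. Summing over non-root cells and telescoping,
$$M+\Delta^*=\sum_{C\text{ processed}}f(C)+\sum_{C\text{ unprocessed}}m(C)\le k .$$

By the first part of (3), the sum of $x$ over all non-root cells is at most $M+\Delta^*\le k$. By the second part, the total number of exits is at most $M+k+2\Delta^*\le 3k$. ∎

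There are consequently at most $|T|+6k$ ports. Each call puts at least one open port into its set $A$, and such a port is never open again. So the procedure makes at most $|T|+6k$ calls. By Claim 1, the number of questions is at most
$$4\cdot 3k+2(|T|+6k)=24k+2|T|.$$

**The output.** At the end, no port is open. Take the smallest equivalence relation on ports in which twins are equivalent and, in each cell, the ports in $R$ are equivalent and the ports in $R'$ are equivalent. Equivalent ports lie in the same class.

Conversely, join two ports of the same class by a path inside that class, with twins identified. Split this path at ports. Each segment lies in one cell, and its ends are ports of the same class. They are therefore both in $R$ or both in $R'$. Hence two ports are equivalent exactly when they lie in the same class. The ports attached to the terminals now give the partition $\Pi$.

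Each vertex $v$ of $H$ lies in one final cell. Let $L(v)$ consist of the parts of $\Pi$ whose ports are equivalent to a port of this cell. There are at most two such parts. If the class of $v$ contains a terminal, follow a path in that class from $v$ to the port of that terminal. The first port on the path lies in the cell of $v$. The part of that terminal is thus in $L(v)$, which proves (A3). ∎

### Proof of Lemma 9

By Theorem 3, we can list the family $\mathcal I$ of important sets $I$ with $d(I)\le k$, and $|\mathcal I|\le 4^k|V(H)|$. Every component of $H$ meets $T$, so each such set has $d(I)\ge1$. In particular, $|\mathcal J|\le k$.

Give each $I\in\mathcal I$ its own block of $3d(I)$ bit positions. Apply Theorem 4 to all these positions, with $r=6k$ and $\varepsilon=2^{-6k-1}$. The space $\Omega$ has size $O^*(2^{O(k)})$. A pattern on $r'\le 6k$ positions has probability between $\frac12 2^{-r'}$ and $\frac32 2^{-r'}$.

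A string *selects* $I$ if it is zero on the whole block of $I$. For every pair $\omega,\omega'\in\Omega$, output the union of the sets that $\omega$ selects and whose first bit is $1$ in $\omega'$.

Fix $\mathcal J$ and $N$, and call a member of $\mathcal I$ *bad* if it meets $N$. No member of $\mathcal J$ is bad. Let $\mathcal E$ be the event that $\omega$ selects all members of $\mathcal J$. It prescribes $b\le 3k$ bits. For a bad set $I$,
$$\Pr[\omega\text{ selects }I\mid\mathcal E]\le\frac{\frac32\,2^{-b-3d(I)}}{\frac12\,2^{-b}}=3\cdot 8^{-d(I)} .$$

By Theorem 3, at most $k4^j$ bad sets have $d(I)=j$. Conditioned on $\mathcal E$, the expected number of selected bad sets is therefore at most
$$\sum_{j\ge1}3k\,4^j8^{-j}=3k .$$

So some $\omega$ selects all members of $\mathcal J$ and at most $3k$ bad sets. These at most $4k$ sets have distinct first bits, and every pattern on those bits occurs in $\Omega$. Choose $\omega'$ to be $1$ on the first bits of the members of $\mathcal J$, and $0$ on those of the selected bad sets. The corresponding union contains $\bigcup\mathcal J$ and avoids $N$. ∎

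### Proof of Lemma 13

If $\Gamma$ has no arcs, the problem is an instance of 2-SAT. We insert the arcs one at a time, maintaining a solution and stopping if none exists. In each round we thus have a set $W_0$ that satisfies $P$ and $Q$ and is left by at most $k'+1$ arcs.

Let $K$ be the set of ends of these arcs. Guess $W\cap K$, in at most $4^{k'+1}$ ways. Remove all arcs with both ends in $K$, and reduce the budget by the number of them that leave $W$. Discard the guess if the budget becomes negative.

Write $J=W\mathbin{\triangle}W_0$. Each member of $P$ or $Q$ gives a hard clause on $J$. Each remaining arc gives a soft clause, stating that it does not leave $W$. All these clauses hold for $J=\emptyset$. Each therefore has one of the forms
$$a\in J\Rightarrow b\in J,\qquad \{a,b\}\not\subseteq J,\qquad a\notin J,$$
where the last form arises only from singletons in $P$ or $Q$. The guess adds hard conditions $a\in J$ or $a\notin J$ for $a\in K$.

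Build an instance of Constrained Digraph Pair Cut on $V(\Gamma)$ and a new source $s$.

- For each clause of the first two forms, add a new vertex $a'$ and an arc $(a,a')$, which is deletable exactly when the clause is soft. For the first form, also add the undeletable arc $(a',b)$. For the second, forbid the pair $\{a',b\}$.
- For each condition $a\notin J$, forbid the pair $\{s,a\}$.
- For each condition $a\in J$, add the undeletable arc $(s,a)$.

Suppose that $J$ satisfies all hard conditions, and delete the arc $(a,a')$ of every soft clause that it violates. Then every vertex of $\Gamma$ reachable from $s$ lies in $J$, and no forbidden pair is reached.

Conversely, given a solution of the pair cut instance, let $J$ be the set of vertices of $\Gamma$ reachable from $s$. It satisfies all hard conditions, and every soft clause whose arc was not deleted.

Each guess is thus solved in time $O^*(2^{k'})$, for a total of $O^*(8^{k'})$. ∎
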